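\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ddb}{i\partial\bar\partial}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[$h$-principle and specialness without orbifolds]{On $h$-principle and
specialness: a proof without orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Campana and Winkelmann that a complex
projective manifold satisfying Gromov's $h$-principle is special and has no
non-constant holomorphic map to a Brody hyperbolic K\"ahler manifold. The theory
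of the core map and the orbifold Kobayashi--Ochiai extension theorem are replaced
by a single application of the maximum principle, carried out on a multisection
of the map defined by a Bogomolov sheaf.
\end{abstract}
\maketitle

\section{Introduction}

\begin{definition}[Gromov \cite{G}]
A complex manifold $X$ {\em satisfies the $h$-principle} if each homotopy class
of continuous maps from a Stein manifold to $X$ contains a holomorphic map.
\end{definition}

Complex Lie groups have this property by the work of Oka and Grauert, and so do
Gromov's elliptic manifolds. For projective manifolds it is a strong restriction.
The following theorem, due to Campana and Winkelmann \cite{CW}, relates it to
Campana's notion of a special manifold (\cite{C}; see Definition~\ref{dsp}), and
to Brody hyperbolicity, that is, the absence of non-constant holomorphic maps
from $\C$. All our manifolds are connected.

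\begin{maintheorem}
If a complex projective manifold $X$ satisfies the $h$-principle, then:
\begin{enumerate}
\item $X$ is special;
\item there is no non-constant holomorphic map from $X$ to a Brody hyperbolic
K\"ahler manifold.
\end{enumerate}
\end{maintheorem}

Our purpose is to simplify the proof. The argument of \cite{CW}, which is the
only one we know of, has three steps. The $h$-principle is first applied to a
Stein manifold $M$ fibred in affine spaces over the conjugate manifold $\bar X$.
This gives a holomorphic map $h:M\to X$. Next, the composite of $h$ with the core
map of $X$ is shown to descend to $\bar X$. Finally, unless the core map is
constant, a certain integral is found to be both positive and negative.

The difficulty lies in the second step. It rests on several substantial results
of \cite{C}: the existence of the core map with its orbifold base of general
type, the orbifold Kobayashi--Ochiai extension theorem
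\cite[Theorem 8.2]{C}, the functoriality of the core, and its invariance under
fibrations with rationally connected fibres \cite[Theorem 3.26]{C}.

We keep the first and third steps, whose ideas belong to \cite{CW}, and prove
them in \S\ref{sJ} and \S\ref{sI}. All the results of \cite{C} just listed are
replaced by the following estimate, which we derive directly from the definition
of specialness.

\begin{theorem}\label{schwarz}
Let $X$ be a projective manifold which is not special. Then there are a dominant
rational map $\varphi:X\dasharrow Y$ to a projective variety of dimension $p>0$,
a non-zero rational $\ell$-canonical form $\eta$ on $Y$ with $\ell>0$, and a
constant $C$, such that:
\begin{enumerate}
\item $s:=\varphi^*\eta$ is a holomorphic section of
$(\Omega^p_X)^{\otimes\ell}$;
\item $|f^*s(0)|\le C$ for every holomorphic map $f$ from a neighbourhood of the
closed unit ball $B\subset\C^p$ to $X$.
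\end{enumerate}
\end{theorem}

Here $f^*s$ is identified with its coefficient with respect to
$(dz)^{\otimes\ell}$, where $dz=dz_1\wedge\dots\wedge dz_p$.

Estimates of this type are well known. For manifolds of general type see
Griffiths \cite{Gr} and Kobayashi--Ochiai \cite{KO}. Versions with omitted or
ramified divisors are due to Carlson--Griffiths \cite{CG} and Sakai \cite{S},
and orbifold versions to Campana \cite[\S8]{C} and Rousseau
\cite[Theorem 7.12]{R}. To obtain Theorem~\ref{schwarz} along these lines, one
passes to a well-prepared birational model of $\varphi$, records the multiple
fibres in a normal crossing divisor on $Y$, and constructs a negatively curved
volume form with matching singularities.

What seems to be new here is that none of this is needed. We lift
$\varphi\circ f$ locally to a fixed multisection $Z\subset X$ of $\varphi$. This
does not change $f^*s$. At a suitable maximum point, the derivative of the lift
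is bounded in the Fubini--Study metric of $X$, and this is enough because $s$ is
bounded on $X$. The multiple fibres never have to be examined. The device is an
instance of Ahlfors' method of supporting metrics \cite{A}; the Ahlfors--Schwarz
lemma has also been applied to correspondences by Voisin \cite{V}.

\begin{remark}
\begin{enumerate}
\item Besides elementary facts, we use three textbook results: resolution of
singularities and of indeterminacies, the closedness of holomorphic forms on
projective manifolds, and the existence of the Iitaka fibration of a line bundle
(stated in \S\ref{ssB}). No result of \cite{C} or \cite{CW} is used.
\item According to a recent preprint of Wu and Zhou \cite{WZ}, the converse of
part (1) of the Main Theorem is false in large dimension.
\end{enumerate}
\end{remark}

\section{Specialness}\label{sS}

From now on $X\subset\P^N$ is a projective manifold of dimension $n>0$ which
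meets the affine chart $\C^N$. We write $\omega$ for the Fubini--Study form, so
that $\omega=\ddb\log(1+|x|^2)$ on $\C^N$.

\subsection{Bogomolov sheaves}\label{ssB}

Let $L\subset\Omega^p_X$ be a saturated coherent subsheaf of rank one. It is
invertible, and it is a subbundle outside a set of codimension at least two. The
sections of $L^{\otimes m}$ are therefore exactly the holomorphic sections of
$(\Omega^p_X)^{\otimes m}$ which lie in $L^{\otimes m}$ generically. We always
pull them back as tensors.

\begin{definition}[\cite{C}, {\cite[Definition 2.1]{CW}}]\label{dsp}
Such an $L$ is a {\em Bogomolov sheaf} if $p>0$ and its Iitaka dimension
$\kappa(X,L)$ equals $p$. The manifold $X$ is {\em special} if it carries no
Bogomolov sheaf.
\end{definition}

In the rest of this section $L$ is a Bogomolov sheaf. Iitaka's theorem
(\cite{I}, \cite[Theorem 2.1.33]{Laz}) says that for a suitable $m>0$, a basis
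$s_0,\dots,s_r$ of $H^0(X,L^{\otimes m})$ defines a dominant rational map
\[
\varphi=[s_0:\dots:s_r]:X\dasharrow Y\subset\P^r
\]
such that $\dim Y=p$ and $\C(Y)$ is algebraically closed in $\C(X)$. We fix these
data. The next lemma and its proof go back to Bogomolov \cite{B}.

\begin{lemma}\label{bog}
There are rational $m$-canonical forms $\eta_0,\dots,\eta_r$ on $Y$ such that
$s_i=\varphi^*\eta_i$.
\end{lemma}

\begin{proof}
Put $u_i=s_i/s_0\in\C(Y)$. Number the sections so that $u_1,\dots,u_p$ are
algebraically independent, and put $du=du_1\wedge\dots\wedge du_p$. Write
$s_i=F_i\,e^{\otimes m}$, where $e$ is a rational section of $L$ and
$F_i\in\C(X)$. Let $X'\to X$ be a generically finite surjection from a projective
manifold on which every $F_i$ has an $m$-th root. The $p$-forms
$\alpha_i=F_i^{1/m}e$ on $X'$ are holomorphic, because their $m$-th tensor powers
are. Hence they are closed.

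Differentiating $\alpha_i=u_i^{1/m}\alpha_0$ gives $du_i\wedge\alpha_0=0$ for all
$i$. So $\alpha_0=F\,du$ for some $F\in\C(X')$. Now $dF\wedge du=d\alpha_0=0$,
which means that $F$ is algebraic over $\C(u_1,\dots,u_p)$. Since
$F^m=s_0/(du)^{\otimes m}$ lies in $\C(X)$, it lies in $\C(Y)$. Take
$\eta_i=u_iF^m(du)^{\otimes m}$.
\end{proof}

\subsection{A multisection and the Schwarz lemma}

\begin{lemma}\label{multi}
There are a homogeneous polynomial $Q$ on $\C^{r+1}$, of degree $q>0$, and a
locally closed subvariety $Z\subset X\cap\C^N$, disjoint from the base locus of
$L^{\otimes m}$, such that:
\begin{enumerate}
\item $Y^\circ:=Y\setminus\{Q=0\}$ is non-empty and smooth, and the $\eta_i$ are
regular on it;
\item $\varphi$ restricts to a finite unramified covering $Z\to Y^\circ$;
\item the function
\[
\chi(x)=\frac{|Q(y)|^2}{|y|^{2q}}\,(1+|x|^2),
\qquad\text{where } [y]=\varphi(x),
\]
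tends to $0$ as $x$ leaves the compact subsets of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick a point of $X\cap\C^N$ outside the base locus at which $\varphi$ has rank
$p$. Take an irreducible $p$-dimensional subvariety of $X\cap\C^N$ through this
point, transversal there to $\ker d\varphi$, and remove the base locus from it.
The resulting variety is dominant and generically finite over $Y$. It is thus
finite and \'etale over a non-empty Zariski open subset of $Y$, which we shrink
to a set $Y^\circ$ as in (1). Let $Z$ be the part lying over $Y^\circ$. Then (2)
holds.

The continuous function $\delta=|Q(y)|/|y|^q$ on $Y$ vanishes exactly on
$Y\setminus Y^\circ$. A regular function on $Y^\circ$ has the form $P/Q^k$ with
$P$ homogeneous of degree $kq$, so it is $O(\delta^{-k})$. By (2), the
coordinates $x_1,\dots,x_N$ on $Z$ satisfy monic equations whose coefficients are
such functions. Hence $1+|x|^2=O(\delta^{-2k})$ on $Z$ for some $k$, and so
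$\delta^{2k+2}(1+|x|^2)=O(\delta^2)$. Since $Z\to Y^\circ$ is proper, (3) holds
after $Q$ is replaced by $Q^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schwarz}]
Put $\ell=mq$ and $\eta=Q(\eta_0,\dots,\eta_r)$. Then
$s=\varphi^*\eta=Q(s_0,\dots,s_r)$ is holomorphic, and it is non-zero because $Q$
does not vanish identically on $Y$.

Given $f$, write $f^*s_i=a_i\,(dz)^{\otimes m}$. Then $a=(a_0,\dots,a_r)$ is
holomorphic near $B$, and we have to bound $|Q(a(0))|$. We may assume that this
number is not zero. By expressing the $s_i$ in a local frame of $L^{\otimes m}$,
one sees that whenever $a(z)\ne0$, the point $f(z)$ is outside the base locus and
$\varphi(f(z))=[a(z)]$.

On $B\times Z$ consider the continuous function
\[
\Phi(z,x)=(1-|z|^2)^{2p\ell}\,|a(z)|^{2q}\,\chi(x)
\]
and the closed subset
\[
\Gamma=\{(z,x):\ a(z)\text{ lies on the line }\varphi(x)\subset\C^{r+1}\}.
\]
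By the definition of $\chi$,
\begin{equation}\label{phi}
\Phi(z,x)=(1-|z|^2)^{2p\ell}\,|Q(a(z))|^2\,(1+|x|^2)
\qquad\text{on }\Gamma .
\end{equation}
Since $[a(0)]\in Y^\circ$, the set $\Gamma$ contains a point $(0,x)$. By
Lemma~\ref{multi}(3), $\Phi$ tends to $0$ at infinity. So $\Phi|_\Gamma$ attains
its maximum at some point $(z_0,x_0)$, and
\[
0<|Q(a(0))|^2\le\Phi(z_0,x_0).
\]
In particular $|z_0|<1$ and $Q(a(z_0))\neq0$.

As $Z\to Y^\circ$ is unramified, there is a holomorphic map $g$ from a
neighbourhood of $z_0$ to $Z$ with $g(z_0)=x_0$ and
$\varphi\circ g=\varphi\circ f$. Its graph lies in $\Gamma$, so
$\log\Phi(z,g(z))$ has a local maximum at $z_0$. We apply $\ddb$ to this
function, using \eqref{phi} and the fact that $\log|Q(a)|^2$ is pluriharmonic
near $z_0$. At $z_0$ we obtain
\[
g^*\omega\ \le\ -2p\ell\;\ddb\log(1-|z|^2)\ \le\
\frac{2p\ell}{(1-|z_0|^2)^2}\;\ddb|z|^2 .
\]
Thus the vectors $\partial g/\partial z_j(z_0)$ have $\omega$-length at most
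$C_1(1-|z_0|^2)^{-1}$, with $C_1$ independent of $f$.

By Lemma~\ref{bog}, $g^*s_i=(\varphi\circ f)^*\eta_i=f^*s_i$ near $z_0$. So
$a_i(z_0)$ is the value of $s_i$ on the $m$-th tensor power of the exterior
product of these $p$ vectors. The tensors $s_i$ are bounded with respect to
$\omega$ on the compact manifold $X$. Therefore
\[
|a(z_0)|\le C_2\,(1-|z_0|^2)^{-pm},
\]
with $C_2$ independent of $f$. Because $\ell=mq$, the powers of $1-|z_0|^2$ in
$\Phi(z_0,x_0)$ cancel, and we are left with
\[
|Q(a(0))|^2\le\Phi(z_0,x_0)\le C_2^{2q}\,\max_Z\chi .\qedhere
\]
\end{proof}

\section{Jouanolou's trick}\label{sJ}

The following construction is due to Jouanolou \cite{J}. It was brought into Oka
theory by L\'arusson \cite{Lar}.

\begin{proposition}\label{jou}
There is a locally trivial holomorphic fibre bundle $M\to X$ with fibre $\C^N$
which has a Stein total space and a real-analytic section.
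\end{proposition}

\begin{proof}
Let
\[
M=\Big\{([x],[\lambda])\in X\times\P^N:\ \sum_i\lambda_ix_i\ne0\Big\}.
\]
This is the complement of a hyperplane section in the Segre embedding of
$X\times\P^N$, so it is affine. Over $\{x_j\ne0\}$, normalise by $x_j=1$ and
$\sum\lambda_ix_i=1$. The $\lambda_i$ with $i\ne j$ then trivialise $M$. A
real-analytic section is $[x]\mapsto([x],[\bar x])$.
\end{proof}

\section{The opposite complex structure and a cohomological integral}\label{sI}

\subsection{The map given by the $h$-principle}\label{ssh}

Let $\bar X$ be the real manifold underlying $X$, equipped with the opposite
complex structure. Conjugating the coordinates embeds it holomorphically in
$\P^N$. Proposition~\ref{jou} therefore gives a $\C^N$-bundle $\tau:M\to\bar X$
with $M$ Stein, and a real-analytic section $\sigma$.

Assume that $X$ satisfies the $h$-principle. Viewed as a continuous map to $X$,
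the projection $\tau$ is homotopic to a holomorphic map
\[
h:M\to X .
\]
The real-analytic map $\zeta=h\circ\sigma:X\to X$ is homotopic to
$\tau\circ\sigma=\mathrm{id}$, so it has degree one. Hence $\zeta$ and $h$ are
surjective.

\subsection{Maps which are constant along the fibres}

Both parts of the Main Theorem will follow from the next statement. Its proof is
the sign argument of \cite[\S4]{CW}.

\begin{proposition}\label{sign}
In the situation of \S\ref{ssh}, let $\varphi:X\dasharrow T$ be a meromorphic map
to a K\"ahler manifold, with indeterminacy set $I$. Put
$M^\circ=M\setminus h^{-1}(I)$. If $d(\varphi\circ h)$ vanishes on $\ker d\tau$
at all points of some non-empty open subset of $M^\circ$, then $\varphi$ is
constant.
\end{proposition}

\begin{proof}
The complement of a proper analytic subset of a connected manifold is connected.
So $M^\circ$ is connected, and the vanishing holds on all of $M^\circ$ by the
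identity theorem. For the same reason the non-empty fibres of $\tau|_{M^\circ}$
are connected. Hence $\varphi\circ h=\psi\circ\tau$ on $M^\circ$, with $\psi$
holomorphic on the open set $\tau(M^\circ)\subset\bar X$.

Let $U\times\C^N$ be a trivialisation of $\tau$ with $U$ connected, and choose
$c$ such that $U\times\{c\}$ meets $M^\circ$. Then $x\mapsto\varphi(h(x,c))$ is
meromorphic on $U$ and agrees with $\psi$ on a dense open subset. Thus $\psi$ is
a meromorphic map $\bar X\dasharrow T$. Moreover $\varphi\circ\zeta=\psi$ outside
$\zeta^{-1}(I)$. This is a proper real-analytic subset of $X$, so it has measure
zero.

Let $\theta$ be a K\"ahler form on $T$. For a smooth $(2n-2)$-form $\gamma$ on
$X$, the forms $\gamma\wedge\varphi^*\theta$ and $\gamma\wedge\psi^*\theta$
become smooth once the indeterminacies of $\varphi$, respectively $\psi$, are
resolved. They are therefore integrable, and by Stokes' theorem their integrals
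vanish when $\gamma$ is exact. With the orientation of $X$ throughout, we claim
that
\begin{equation}\label{int}
\int_X\omega^{n-1}\wedge\varphi^*\theta
=\int_X\zeta^*\omega^{n-1}\wedge\psi^*\theta
=\int_X\omega^{n-1}\wedge\psi^*\theta .
\end{equation}
The second equality holds because $\zeta^*\omega^{n-1}-\omega^{n-1}$ is exact.
For the first, let $\beta:X\to[0,1]$ be smooth with support in $X\setminus I$.
Since $\deg\zeta=1$,
\[
\int_X\beta\,\omega^{n-1}\wedge\varphi^*\theta
=\int_X(\beta\circ\zeta)\,\zeta^*\omega^{n-1}\wedge\psi^*\theta .
\]
Now let $\beta$ increase to $1$ on $X\setminus I$ and use dominated convergence.

With respect to the complex structure of $X$, the map $\varphi$ is holomorphic
and $\psi$ is antiholomorphic wherever they are defined. So $\varphi^*\theta\ge0$
and $\psi^*\theta\le0$ as $(1,1)$-forms, and the integrals in \eqref{int} must
vanish. This forces $\varphi^*\theta=0$, so $\varphi$ is constant.
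\end{proof}

\section{$h$-principle and Brody hyperbolic targets}

\begin{theorem}
Let $X$ be a projective manifold satisfying the $h$-principle, and let $T$ be a
Brody hyperbolic K\"ahler manifold. Then any holomorphic map $\varphi:X\to T$ is
constant.
\end{theorem}

\begin{proof}
Take $\tau$ and $h$ as in \S\ref{ssh}. The map $\varphi\circ h$ is constant on
every line in every fibre $\C^N$ of $\tau$. So Proposition~\ref{sign} applies.
\end{proof}

\section{$h$-principle implies specialness}

\begin{theorem}
A projective manifold $X$ satisfying the $h$-principle is special.
\end{theorem}

\begin{proof}
Suppose that $X$ is not special. Take $\varphi:X\dasharrow Y\subset\P^r$, $\eta$
and $s$ as in Theorem~\ref{schwarz}, and $\tau$ and $h$ as in \S\ref{ssh}. Put
$G=\varphi\circ h$. Since $h$ is surjective and $\varphi$ is dominant, Sard's
theorem gives a non-empty open set $W\subset M$ with the following properties:
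$\varphi$ is holomorphic near $h(W)$, and $G$ is a submersion from $W$ to the set
of smooth points of $Y$ at which $\eta$ is regular and non-zero.

Let $w\in W$ and $v_1\in\ker d\tau_w$. We claim that $dG(v_1)=0$. If not, choose
$v_2,\dots,v_p\in T_wM$ such that
\[
\xi=dG(v_1)\wedge\dots\wedge dG(v_p)\neq0 .
\]
Identify a neighbourhood of the fibre through $w$ with $U\times\C^N$, where $U$
is open in $\C^n$. Then $v_1\in\{0\}\times\C^N$. After multiplying
$v_2,\dots,v_p$ by a small positive constant, independent of $t$, the map
\[
f_t(z)=h(w+tz_1v_1+z_2v_2+\dots+z_pv_p)
\]
is holomorphic near $B$ for every $t\in\C$. But
\[
f_t^*s(0)=t^\ell\,\eta(\xi^{\otimes\ell})
\qquad\text{and}\qquad \eta(\xi^{\otimes\ell})\ne0 .
\]
For large $t$ this contradicts Theorem~\ref{schwarz}, and the claim follows.

Proposition~\ref{sign}, with $T=\P^r$, now shows that $\varphi$ is constant. This
is impossible, since $\dim Y=p>0$.
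\end{proof}

\begin{remark}
Projectivity of $X$ provides the multisection $Z$ as well as the Stein bundle
$M$. The argument thus does not cover compact K\"ahler manifolds, for which the
same conclusion is conjectured in \cite{CW}.
\end{remark}

\end{document}
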